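\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vn}{\boldsymbol n}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vo}{\boldsymbol 0}

\title{A short proof of the criterion for cohomological triviality of homshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandgotia, Gangloff, Hellouin de Menibus and Oprocha proved that a mixing homshift of dimension $d>1$ is cohomologically trivial exactly when the even square group of its graph is trivial. We give a short, self-contained proof which treats all dimensions at once. It rests on an explicit folding of $\Z^d$ onto a box with a half-line attached, which reduces the problem to changing a single walk one vertex at a time.
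\end{abstract}

\noindent\textbf{Mathematics Subject Classification}. \emph{Primary: 37B51; Secondary: 05C25, 37A20.}

\tableofcontents

\section{Introduction}

Cocycles on a multidimensional subshift record obstructions to filling in patterns. The model examples come from the tiling groups of Conway and Lagarias \cite{CL} and Thurston \cite{Thurston}. In the opposite direction, Schmidt \cite{Schmidt} showed that subshifts whose patterns can be glued freely enough have only trivial cocycles.

For the homshift $X^d_G$, the space of graph homomorphisms from $\Z^d$ to a finite connected graph $G$, one group decides whether nontrivial cocycles exist. This is the square group \cite{GJKS,CGHOa}, the fundamental group of $G$ modulo its cycles of length four. It also appears in Matsushita's work on neighborhood complexes \cite{Matsushita}. The cycles of even length form a subgroup, the even square group. The following is the main theorem of Chandgotia, Gangloff, Hellouin de Menibus and Oprocha \cite{CGHO}.

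\begin{theorem}\label{thm.main}
Let $d>1$ and assume that $X^d_G$ is topologically mixing. Then $X^d_G$ is cohomologically trivial if and only if the even square group of $G$ is trivial. This happens exactly when the square group of $G$ is isomorphic to $\Z/2\Z$.
\end{theorem}

The difficulty lies in direction $(\Leftarrow)$. The proof in \cite{CGHO} first handles $d=2$. It converts square decompositions of cycles into fillings of rectangles, building on \cite{GHO}, and deduces a strip-gluing property. It then combines an adaptation of Schmidt's argument with a density result drawn from \cite{CMa,CMe}. For $d>2$, a three-dimensional construction shows that the hypothesis passes to the graphs of walks on $G$, and a second cohomological argument allows an induction on $d$. We know of no other proof. The strip-gluing method has since been applied to tiling spaces by Thorat \cite{Thorat}.

The proof given here needs no rectangle filling, no gluing property, no graphs of walks and no induction on the dimension. It quotes no outside result. As usual, a cocycle determines a candidate transfer function $b$ on the finite perturbations of a chessboard, and the point is to show that $b(y)$ depends only on the restriction of $y$ to a box $B$. The value $b(y)$ can be computed on either of two opposite half-infinite tubes issuing from $B$. We write down an endomorphism of $\Z^d$ which fixes one tube and folds the other into the union of $B$ and a half-line. It follows at once that $b(y)$ depends only on $y|_B$ and on one infinite walk in $G$. Changing a vertex of this walk does not change $b$, because the opposite tube does not see it. When the even square group is trivial, such changes connect all the walks which can occur.

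This use of a folding is our contribution, and the surrounding ideas come from earlier work. Building the transfer function on a Gibbs class and computing it in two opposite directions is Schmidt's method \cite{Schmidt}, extended by Chung and Jiang \cite{CJ}. Lemma~\ref{lem.b} follows the version that Cohen \cite{Cohen} gave for full shifts. Extending patterns by composing them with endomorphisms of the lattice is a known device \cite{CMa,CMe}. In particular, our map $\tau$ is a variant of a contraction towards the origin used by Chandgotia and Meyerovitch \cite[Section~9]{CMe}. Describing the square group by one-vertex changes is standard, see \cite{Matsushita}. The easy direction $(\Rightarrow)$ is proved essentially as in \cite{CGHO}.

Section~\ref{sec.background} fixes the definitions, and Section~\ref{sec.square} contains the facts that we need about the square group. Direction $(\Rightarrow)$ is proved in Section~\ref{sec.cocycle} and direction $(\Leftarrow)$ in Section~\ref{sec.main}.

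\section{Background}\label{sec.background}

We fix $d>1$ and write $\N=\{0,1,\ldots\}$. The standard basis of $\Z^d$ is $\ve^1,\ldots,\ve^d$, and $|\cdot|_1$ is the $\ell^1$ norm. A site $\vn\in\Z^d$ is \textbf{even} or \textbf{odd} according to the parity of $|\vn|_1$. Subsets of $\Z^d$ are regarded as graphs, in which $\vu$ and $\vv$ are neighbors when $|\vu-\vv|_1=1$.

\subsection{Graphs}

The graph $G$ is finite, undirected and connected, and may have self-loops. We fix an edge $(a,a')$ of $G$ once and for all.

A \textbf{walk} of length $l(p)=k$ is a word $p=p_0\ldots p_k$ in which consecutive vertices are neighbors. It is a \textbf{cycle} at $p_0$ when $p_k=p_0$, and a \textbf{backtrack} is a cycle of length two. We write $p^{-1}$ for the reverse of $p$, and $p\odot q$ for $p$ followed by a walk $q$ which starts where $p$ ends. To \textbf{insert} a cycle $s$ in $p\odot q$ at position $l(p)$ is to replace this walk with $p\odot s\odot q$.

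\subsection{Homshifts}

The \textbf{homshift} $X=X^d_G$ is the set of maps $x:\Z^d\to G$ which send neighbors to neighbors. Its elements are called \textbf{configurations}. It carries the product topology and the shift action $(\sigma^{\vn}x)_{\vm}=x_{\vn+\vm}$. We denote by $t$ the \textbf{chessboard} configuration equal to $a$ on even sites and to $a'$ on odd sites.

The homshift is \textbf{topologically mixing} when, for all nonempty open sets $U,V$, the set $\sigma^{\vn}U$ meets $V$ for all but finitely many $\vn$. We use only the following consequence:
\begin{equation}\label{eq.parity}
\text{any two vertices of $G$ are joined by walks of both parities.}
\end{equation}
Indeed, every vertex occurs in some chessboard. Given vertices $u,v$, mixing therefore provides, for each large $k$, a configuration $x$ with $x_{\vo}=u$ and $x_{k\ve^1}=v$.

\medskip
\emph{From now on, $X$ is assumed to be topologically mixing.}

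\subsection{Cohomology}

Let $\Gamma$ be a discrete group. A \textbf{continuous cocycle} is a continuous map $c:\Z^d\times X\to\Gamma$ such that
\begin{equation}\label{eq.cocycle}
c(\vn+\vm,x)=c(\vn,\sigma^{\vm}x)\,c(\vm,x)
\end{equation}
for all $\vn,\vm,x$. By compactness, each map $c(\vn,\cdot)$ depends on finitely many sites. The cocycle is \textbf{trivial} when there are a continuous \textbf{transfer function} $b:X\to\Gamma$ and a group homomorphism $\theta:\Z^d\to\Gamma$ such that
\begin{equation}\label{eq.trivial}
c(\vn,x)=b(\sigma^{\vn}x)^{-1}\,\theta(\vn)\,b(x)
\end{equation}
for all $\vn,x$. The homshift is \textbf{cohomologically trivial} when every continuous cocycle, with values in any discrete group, is trivial.

\section{Square group and pivots}\label{sec.square}

\subsection{The square group and its even part}

\begin{definition}
Two walks are \textbf{square-equivalent}, written $p\simeq q$, when one is obtained from the other by inserting and deleting cycles of length two or four. The classes $[p]$ of cycles at $a$ form the \textbf{square group} $\pi_1^\square(G)$ under $\odot$. The classes of cycles of even length form the \textbf{even square group} $\mathcal E_G^\square$.
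\end{definition}

\begin{remark}
In \cite{CGHO}, the square group is the group of cycles at $a$ modulo backtracks, divided by the normal subgroup generated by the cycles $p\odot s\odot p^{-1}$ with $s$ a non-backtracking cycle of length four. The two definitions agree: inserting $s$ in $p\odot q$ amounts to multiplying by $p\odot s\odot p^{-1}$, and every other cycle of length four vanishes when its backtracks are deleted. Conjugation by a walk shows that, up to isomorphism, neither $\pi_1^\square(G)$ nor $\mathcal E_G^\square$ depends on $a$.
\end{remark}

The first part of the next proposition is the last assertion of Theorem~\ref{thm.main}.

\begin{proposition}\label{prop.even}
The group $\mathcal E_G^\square$ is trivial if and only if $\pi_1^\square(G)\cong\Z/2\Z$. In this case, two walks $p,q$ from the same vertex to $a$ with $l(p)\equiv l(q) \pmod 2$ are square-equivalent.
\end{proposition}

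\begin{proof}
Length modulo two is a homomorphism $\pi_1^\square(G)\to\Z/2\Z$ with kernel $\mathcal E_G^\square$, and it is onto by \eqref{eq.parity}. This gives the first claim. For the second, $p^{-1}\odot q$ is a cycle at $a$ of even length, so $p\simeq p\odot p^{-1}\odot q\simeq q$.
\end{proof}

\subsection{Pivots of infinite walks}

\begin{notation}
For a walk $p$ ending at $a$, we denote by $\overline p$ the infinite walk $p\,a'a\,a'a\ldots$. Two infinite walks $w_0w_1\ldots$ and $w'_0w'_1\ldots$ differ by a \textbf{pivot} when they agree except possibly at one index $k\geq1$. We write $w\approx w'$ when they are joined by finitely many pivots.
\end{notation}

\begin{lemma}\label{lem.pivot}
If $p$ and $q$ end at $a$ and $p\simeq q$, then $\overline p\approx\overline q$.
\end{lemma}

\begin{proof}
We may assume that $q$ is obtained by inserting one cycle in $p$, at position $k$. Suppose first that this cycle is a backtrack. Set $w=\overline p$ and
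\[
w^{(j)}=w_0\ldots w_j\,w_{j+1}\,w_j\,w_{j+1}\,w_{j+2}\ldots
\]
The walk $w^{(j)}$ arises from $w$ by inserting a backtrack at position $j$, and also by inserting one at position $j+1$. Any two insertions of a backtrack at the same position differ by a pivot. Hence
\[
\overline q\approx w^{(k)}\approx w^{(k+1)}\approx\cdots\approx w^{(l(p))}=\overline p,
\]
where the last equality holds because $w$ has period two from index $l(p)$ on.

If the inserted cycle is $s_0s_1s_2s_3s_0$, one pivot turns it into $s_0s_1s_0s_3s_0$, and we apply the first case twice.
\end{proof}

\section{The square group cocycle}\label{sec.cocycle}

The cocycle and the argument of this section are taken from \cite{CGHO}.

\subsection{Definition}

For each vertex $u$, choose a walk $\ell(u)$ from $a$ to $u$, with $\ell(a)$ of length zero. For $x\in X$ and a walk $\gamma$ in $\Z^d$ from $\vn$ to $\vo$, let $x_\gamma$ be the image of $\gamma$ under $x$, and set
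\[
c_G(\vn,x)=\big[\ell(x_{\vn})\odot x_\gamma\odot\ell(x_{\vo})^{-1}\big]\in\pi_1^\square(G).
\]
This does not depend on $\gamma$. Indeed, any two choices are related by inserting or deleting backtracks and exchanging consecutive steps. An exchange replaces a subwalk $uvw$ of $x_\gamma$ with some $uv'w$, and $uvw\simeq uv'wvuvw\simeq uv'w$. The map $c_G$ is clearly continuous, and choosing a walk from $\vn+\vm$ to $\vo$ through $\vm$ gives \eqref{eq.cocycle}.

\subsection[Proof of the direct implication]{Proof of Theorem \ref{thm.main} ($\Rightarrow$)}

Assume that $c_G$ satisfies \eqref{eq.trivial}. Let $p$ be a cycle at $a$ of even length $k>0$. The configuration $x$ given by $x_{\vn}=p_{(n_1+\cdots+n_d)\bmod k}$ is fixed by $\sigma^{k\ve^1}$, so
\[
[p]^{-1}=c_G(k\ve^1,x)=b(x)^{-1}\,\theta(k\ve^1)\,b(x).
\]
Applied to the cycle $aa'a\ldots a'a$ of length $k$, this gives $\theta(k\ve^1)=1$. Applied to an arbitrary $p$, it then gives $[p]=1$. Thus $\mathcal E_G^\square$ is trivial. \qed

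\section[Proof of the converse, all dimensions]{Proof of Theorem \ref{thm.main} ($\Leftarrow$), all dimensions}\label{sec.main}

For an integer $r\geq0$, we consider a box, two half-infinite tubes, and the box with a half-line attached:
\[
B=\llbracket-r,r\rrbracket^d,\qquad H^+=B+\N\ve^1,\qquad H^-=B-\N\ve^1,\qquad L=B\cup\N\ve^1.
\]

\subsection{Folding the lattice}

\begin{lemma}\label{lem.fold}
There are finite-to-one graph homomorphisms $\rho:\Z^d\to L$ and $\psi:\Z^d\to\Z^d$ such that
\[
\rho=\mathrm{id}\ \text{ on }L,\qquad\psi=\mathrm{id}\ \text{ on }H^+,\qquad\psi=\rho\ \text{ on }H^-.
\]
\end{lemma}

\begin{proof}
\textbf{(i) A single step.} Let $\tau:\Z^d\to\Z^d$ move each site one step towards the first axis, or along this axis if the site already lies on it:
\[
\tau(\vv)=\begin{cases}
\vv+\ve^1&\text{if }v_2=\cdots=v_d=0,\\
\vv-\operatorname{sgn}(v_j)\,\ve^j&\text{if $v_j$ is the last nonzero entry of }(v_2,\ldots,v_d).
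\end{cases}
\]
This is a graph homomorphism. Indeed, let $\vu,\vv$ be neighbors, with $|v_i|=|u_i|+1$. They are moved by the same vector unless $i\geq2$ and $u_i=\cdots=u_d=0$. In that case $\tau(\vv)=\vu$, which is a neighbor of $\tau(\vu)$.

\smallskip
\textbf{(ii) Definition of the maps.} For $A\in\{B,H^+\}$, let $\pi_A(\vv)$ be the site of $A$ nearest to $\vv$. As $A$ is a product of intervals, it is found coordinate by coordinate. Set
\[
\delta_A(\vv)=|\vv-\pi_A(\vv)|_1,\qquad\rho_A(\vv)=\tau^{\delta_A(\vv)}\big(\pi_A(\vv)\big).
\]
Along an edge of $\Z^d$, either $\pi_A$ moves to a neighbor and $\delta_A$ is unchanged, or $\pi_A$ is unchanged and $\delta_A$ changes by one. In both cases $\rho_A$ moves to a neighbor, since $\tau$ is a graph homomorphism which sends every site to one of its neighbors. So $\rho_A$ is a graph homomorphism, and it is the identity on $A$.

Take $\rho=\rho_B$ and $\psi=\rho_{H^+}$. They agree on $H^-$ because $\pi_B$ and $\pi_{H^+}$ do. The map $\rho$ takes values in $L$ because $\tau(L)\subset L$. It also fixes $L\setminus B$, since $\rho(k\ve^1)=\tau^{k-r}(r\ve^1)=k\ve^1$ for $k>r$.

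\smallskip
\textbf{(iii) The maps are finite-to-one.} The function $h(\vv)=v_1-|v_2|-\cdots-|v_d|$ satisfies $h\circ\tau=h+1$, and $h(\vu)\geq|\vu|_1-2dr$ for $\vu\in H^+$. Since $A\subset H^+$, we get
\[
|\rho_A(\vv)|_1\geq h(\rho_A(\vv))=h(\pi_A(\vv))+\delta_A(\vv)\geq|\vv|_1-2dr.\qedhere
\]
\end{proof}

\subsection{The Gibbs class of the chessboard}

Let $\Delta$ be the \textbf{Gibbs class} of $t$, the set of configurations which differ from $t$ at finitely many sites. Likewise, let $\Delta_L$ be the set of graph homomorphisms $f:L\to G$ which differ from $t|_L$ at finitely many sites. The graph homomorphisms $\rho$ and $\psi$ fix $\vo$, so they preserve the parity of sites. As they are finite-to-one,
\begin{equation}\label{eq.stable}
y\circ\psi\in\Delta\ \text{ for all }y\in\Delta,\qquad f\circ\rho\in\Delta\ \text{ for all }f\in\Delta_L.
\end{equation}
Note that $f\circ\rho$ extends $f$.

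A graph homomorphism $f:L\to G$ consists of a graph homomorphism on $B$ and an arbitrary infinite walk starting at $f(r\ve^1)$. This walk, $f(r\ve^1)f((r+1)\ve^1)\ldots$, is called the \textbf{tail} of $f$. We have $f\in\Delta_L$ exactly when the tail is $\overline p$ for some walk $p$ ending at $a$ with $l(p)\equiv r\pmod2$.

\begin{lemma}\label{lem.dense}
The set $\Delta$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $x\in X$. By \eqref{eq.parity}, we can attach a tail to $x|_B$ so as to obtain some $f\in\Delta_L$. Then $f\circ\rho\in\Delta$ agrees with $x$ on $B$, and $r$ is arbitrary.
\end{proof}

Now fix a continuous cocycle $c:\Z^d\times X\to\Gamma$. Choose $r$ such that $c(\ve,x)$ depends only on $x|_B$ for every $\ve\in\{\pm\ve^1,\ldots,\pm\ve^d\}$.

\begin{lemma}\label{lem.b}
For each $y\in\Delta$ there is a unique $b(y)\in\Gamma$ such that
\[
c(\vn,y)=c(\vn,t)\,b(y)\quad\text{for all but finitely many }\vn.
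\]
If $y,z\in\Delta$ agree on $H^+$, or agree on $H^-$, then $b(y)=b(z)$.
\end{lemma}

\begin{proof}
If two configurations $y,z$ agree on $\vn+B$, then \eqref{eq.cocycle} gives, for $\ve=\pm\ve^i$,
\begin{equation}\label{eq.step}
c(\vn+\ve,z)^{-1}c(\vn+\ve,y)=c(\vn,z)^{-1}c(\vn,y).
\end{equation}
For $y\in\Delta$ and $z=t$, this applies to all $\vn$ outside a large box. The complement of a box is connected because $d>1$, so $c(\vn,t)^{-1}c(\vn,y)$ is constant there. This constant is $b(y)$.

If $y,z\in\Delta$ agree on $H^\pm$, then \eqref{eq.step} applies at every site of $\pm\N\ve^1$. Starting from $c(\vo,\cdot)=1$, we obtain $c(\pm k\ve^1,y)=c(\pm k\ve^1,z)$ for all $k\in\N$. Taking $k$ large gives $b(y)=b(z)$.
\end{proof}

\subsection{The case of a trivial even square group}

\begin{proposition}\label{prop.local}
Assume that $\mathcal E_G^\square$ is trivial. For $y\in\Delta$, the value $b(y)$ depends only on $y|_B$.
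\end{proposition}

\begin{proof}
\textbf{(i) The value $b(y)$ depends only on $y|_L$.} Let $y,z\in\Delta$ agree on $L$. The configurations $y\circ\psi$ and $z\circ\psi$ belong to $\Delta$ by \eqref{eq.stable}. On $H^+$ they agree with $y$ and $z$ respectively. On $H^-$ they agree with each other, since $\psi(H^-)\subset L$. By Lemma~\ref{lem.b},
\[
b(y)=b(y\circ\psi)=b(z\circ\psi)=b(z).
\]
For $f\in\Delta_L$, we may thus write $b(f)$ for the common value of $b$ on the extensions of $f$ in $\Delta$, one of which is $f\circ\rho$.

\smallskip
\textbf{(ii) A pivot of the tail does not change $b(f)$.} Let $f,g\in\Delta_L$ agree except at a site $\vu\in L\setminus B$. Define $z$ by changing the value of $f\circ\rho$ at the single site $\vu$ to $g(\vu)$. If $\vv$ is a neighbor of $\vu$ in $\Z^d$, then $\rho(\vv)$ is a neighbor of $\rho(\vu)=\vu$ in $L$. Hence $z_{\vv}=f(\rho(\vv))=g(\rho(\vv))$ is a neighbor of $g(\vu)=z_{\vu}$. This shows that $z$ is a configuration, so $z\in\Delta$. It extends $g$, and it agrees with $f\circ\rho$ on $H^-$ because $\vu\notin H^-$. Therefore
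\[
b(g)=b(z)=b(f\circ\rho)=b(f).
\]

\smallskip
\textbf{(iii) Pivots connect all tails.} Let $f,g\in\Delta_L$ agree on $B$. Their tails are $\overline p$ and $\overline q$, where $p,q$ are walks from $f(r\ve^1)$ to $a$ whose lengths have the parity of $r$. By Proposition~\ref{prop.even} and Lemma~\ref{lem.pivot}, these tails are joined by finitely many pivots. Each intermediate walk, attached to $f|_B$, defines an element of $\Delta_L$. By (ii), $b(f)=b(g)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}} $(\Leftarrow)$]
By Proposition~\ref{prop.local} and Lemma~\ref{lem.dense}, $b$ extends to a function on $X$ which depends only on the restriction to $B$, and is thus continuous. Consider the continuous cocycle
\[
c'(\vn,x)=b(\sigma^{\vn}x)\,c(\vn,x)\,b(x)^{-1}.
\]
For $y\in\Delta$ and $\vn$ large, $\sigma^{\vn}y$ and $\sigma^{\vn}t$ agree on $B$. Since $b(t)=1$, Lemma~\ref{lem.b} gives
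\begin{equation}\label{eq.far}
c'(\vn,y)=b(\sigma^{\vn}t)\,c(\vn,t)=c'(\vn,t)\quad\text{for all but finitely many }\vn.
\end{equation}

We claim that $c'(\vm,\cdot)$ is constant on $X$ for every $\vm$. By density, it is enough to show that $c'(\vm,y)=c'(\vm,t)$ for each $y\in\Delta$. Compare the identity
\[
c'(\vm,x)=c'(\vn,\sigma^{\vm}x)^{-1}\,c'(\vn+\vm,x)
\]
for $x=y$ and for $x=t$. By \eqref{eq.far}, the last factors agree for large $\vn$, so we only need
\begin{equation}\label{eq.need}
c'(\vn,\sigma^{\vm}y)=c'(\vn,\sigma^{\vm}t)\quad\text{for infinitely many }\vn.
\end{equation}
If $\vm$ is even, then $\sigma^{\vm}t=t$ and $\sigma^{\vm}y\in\Delta$, so \eqref{eq.need} follows from \eqref{eq.far}. This proves the claim for all even vectors. For arbitrary $\vm$, the equality in \eqref{eq.need} therefore holds for every even $\vn$, which proves the claim in general.

By \eqref{eq.cocycle}, the map $\theta(\vm)=c'(\vm,t)$ is then a group homomorphism, and $c$ satisfies \eqref{eq.trivial}.
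\end{proof}

\end{document}
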